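\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,fullpage,amsthm}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{A short proof of the phase transition for a model with coalescence, evaporation and deposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connaughton, Rajesh, Tribe and Zaboronski proved that coalescing masses on $\Z^d$, with deposition at rate $q$ and evaporation at rate $p$, pass from finite to infinite stationary mean mass across a non-trivial critical curve. We give a short proof that works entirely in the stationary state. Negative association follows from two martingales that never move in the same direction, and both phases are read off from one identity for a bounded function of the mass. The proof recovers their lower bound on the curve and improves their upper bound. It also yields their asymptotic estimates, and their conjectured limit for small $p$ in $d\geq 3$.
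\end{abstract}

\section{Introduction} \label{s1}
Section \ref{s1.1} defines the model and gives the results. Section \ref{s1.2} compares the proof with earlier work and records where its ingredients come from.

\subsection{Summary of main results} \label{s1.1}
\noindent
\textbf{Particle Rules.} Every site of $\Z^d$ carries a mass in $\{0,1,2,\ldots\}$, with mass zero meaning an empty site. Fix $p,q\geq 0$. The following events occur independently at every site $x$.

\vspace{.05in}
\textit{Jumps.} At rate $1/(2d)$ for each neighbour $y$, all the mass at $x$ moves to $y$ and is added to the mass there.

\textit{Evaporation.} At rate $p$ the mass at $x$, if positive, drops by one.

\textit{Deposition.} At rate $q$ the mass at $x$ rises by one.
\vspace{.05in}

The process has exactly one stationary law (Proposition \ref{basics}). Let $M=(M(x):x\in\Z^d)$ have this law. The main result is Theorem 1 of \cite{CRTZ}, together with explicit bounds.

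\begin{Theorem} \label{t1}
In every dimension $d\geq 1$ there is a non-decreasing function $q_c$ on $[0,\infty)$ such that $E[M(0)]<\infty$ for $q<q_c(p)$ and $E[M(0)]=\infty$ for $q>q_c(p)$. With $r=\sqrt{1+p}$,
\begin{equation} \label{bounds}
(r-1)^2 \;\leq\; q_c(p) \;\leq\; r(r-1).
\end{equation}
In particular $0<q_c(p)<p$ for every $p>0$.
\end{Theorem}

The lower bound in (\ref{bounds}) is that of \cite{CRTZ}. The upper bound is smaller, for all $p>0$, than their bound $\frac12(p-2+\sqrt{p^2+4})$. Both upper bounds force $q_c(0)=0$, so the positivity of $q_c$ stated in \cite{CRTZ} is to be read for $p>0$.

The proof of Theorem \ref{t1} consists of section \ref{s2} and the construction in the appendix. Section \ref{s3} uses the same tools to obtain asymptotics.

\begin{Theorem} \label{t2}
Let $p_d$ be the probability that simple random walk on $\Z^d$ never returns to its starting point. Then
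\begin{align}
& 1\leq \liminf_{p\to\infty}\frac{p-q_c(p)}{p^{1/2}} \leq \limsup_{p\to\infty}\frac{p-q_c(p)}{p^{1/2}}\leq 2 && \mbox{in all $d$,} \label{large}\\
& \frac16\leq \liminf_{p\to 0}\frac{q_c(p)}{p^{3/2}} \leq \limsup_{p\to 0}\frac{q_c(p)}{p^{3/2}}\leq \frac65 && \mbox{in $d=1$,} \label{small1}\\
& \lim_{p\to 0}\frac{q_c(p)}{p^{2}}=\frac{1}{4p_d} && \mbox{in $d\geq 3$.} \label{small3}
\end{align}
\end{Theorem}

Statements (\ref{large}) and (\ref{small1}) give Theorem 2 of \cite{CRTZ}. The limit (\ref{small3}) is conjectured there.

\subsection{Background for the model and the proof} \label{s1.2}
Majumdar, Krishnamurthy and Barma \cite{MKB} found the transition numerically and solved the mean field model by generating functions. Its critical curve is $(r-1)^2$; see also Rajesh \cite{R}.

The only earlier proof of the transition that we know is in \cite{CRTZ}. It constructs the process from a system of stochastic equations, bounds its moments, and obtains the stationary law by comparison with a system that allows infinite masses. It then proves negative association by discretising space and time and applying the van den Berg--Kesten--Reimer (BKR) inequality \cite{reimer}. Finally the first two moment equations and monotonicity in time give a quadratic inequality, which the mean mass cannot violate as it grows continuously from zero.

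We keep two ideas from \cite{CRTZ}: negative correlation turns the mean field equation into an inequality, and continuity turns that inequality into a bound. The simplification comes from two changes.

First, a single backward exploration constructs the stationary state and proves its negative association, with no discretisation and no BKR inequality. The exploration is the usual voter model dual of coalescing walks \cite{liggett}, used as in coupling from the past \cite{PW}. Arratia \cite{arratia} used this duality to prove negative correlation for coalescing walks without masses. The BKR approach is due to van den Berg and Kesten \cite{BK}, and is followed in later work such as \cite{GSW,TZ}. Writing a covariance as a sum over martingale increments is a classical way to prove Harris' inequality. The point here is that, when time is revealed backwards, the increments have opposite signs.

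Second, continuity is used in the variable $z\in(0,1)$ of a generating function, in place of time. All test functions are then bounded, and no moment estimates are needed. The generating function equation itself appears in \cite{MKB} and in the heuristic parts of \cite{CRTZ}. Following a generating function along one branch of its equation is familiar from parking on random trees \cite{GP,CG}, and our choice of $z$ for the upper bound is an instance of the kernel method.

\section{The phase diagram} \label{s2}
Section \ref{s2.1} sets up the exploration and states two facts about the stationary law. Section \ref{s2.2} deduces Theorem \ref{t1} from them. Negative association is proved in section \ref{s2.3}.

\subsection{Tools} \label{s2.1}
Regard each jump, evaporation or deposition as a map $T$ of $\mathcal{S}=\{0,1,\ldots\}^{\Z^d}$ to itself, called a \emph{move}, and write $\lambda_T$ for its rate. The moves occur at the times of independent Poisson processes on $\R$. A move \emph{touches} a set of sites if it can alter the mass at one of them.

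For finite $A\subset\Z^d$, let $A^T=A$ if $T$ is an evaporation or a deposition. If $T$ is the jump from $x$ to $y$, let $A^T$ be the preimage of $A$ under the map that sends $x$ to $y$ and fixes all other sites. Three properties are immediate from the rules.
\begin{enumerate}
\item[(a)] Every move preserves the coordinatewise order on $\mathcal S$.
\item[(b)] Every move has at most one site where it can raise the mass, and at most one site where it can lower it.
\item[(c)] If $f$ depends only on the masses in $A$, then $f\circ T$ depends only on the masses in $A^T$. If $B$ and $C$ are disjoint, so are $B^T$ and $C^T$.
\end{enumerate}

The \emph{exploration} from a finite set $A$ at time $t$ starts with $A_0=A$ and $t_0=t$. While $A_n\neq\emptyset$, go back from $t_n$ to the next time $t_{n+1}$ at which a move touching $A_n$ occurs. Call this move $T_{n+1}$ and put $A_{n+1}=A_n^{T_{n+1}}$. Given the earlier steps, $T_{n+1}$ is chosen from the finitely many moves touching $A_n$ with probability proportional to its rate. Let $N$ be the first $n$ with $A_n=\emptyset$. For $n>N$ let $T_n$ be the identity and $t_n=t_N$.

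We write $\nu(f)$ for $\int f\,d\nu$.

\begin{Proposition} \label{basics}
\begin{enumerate}
\item[(i)] $N<\infty$ almost surely.
\item[(ii)] There is a unique stationary law $\nu$, and the process converges to it in law from any initial condition. It is invariant under the symmetries of $\Z^d$, stochastically non-decreasing in $q$, and stochastically non-increasing in $p$.
\item[(iii)] Let $M$ be the stationary process at time $0$, and let $f$ be bounded and depend only on the masses in $A$. Explore from $A$ at time $0$ and put $f_n=f\circ T_1\circ\cdots\circ T_n$. Then
\[
E[f(M)\mid T_1,\ldots,T_n]=\nu(f_n),
\]
and $f_n$ is the constant $f(M)$ for $n\geq N$.
\end{enumerate}
\end{Proposition}

The short proof is in the appendix. Taking expectations in (iii) with $n=1$ gives the usual stationarity equation
\begin{equation} \label{stat}
\sum_T \lambda_T\,\nu(f\circ T-f)=0,
\end{equation}
in which only moves touching $A$ contribute.

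\begin{Lemma}[Negative association] \label{NA}
If $f$ and $g$ are bounded, non-decreasing, and depend on disjoint finite sets of sites, then $\nu(fg)\leq\nu(f)\,\nu(g)$.
\end{Lemma}

\subsection{Phase transition via one identity} \label{s2.2}
For $z\in(0,1)$ define the bounded increasing function
\[
H(m)=\frac{1-z^m}{1-z}=1+z+\cdots+z^{m-1},\qquad m=0,1,2,\ldots.
\]
It satisfies
\begin{equation} \label{H}
H(m+1)-H(m)=z^m=1-(1-z)H(m),\qquad H(m+n)=H(m)+H(n)-(1-z)H(m)H(n).
\end{equation}
Write $H_x=H(M(x))$, fix a neighbour $e$ of the origin, and set
\[
s=P[M(0)>0],\qquad h=E[H_0],\qquad k=E[H_0H_e].
\]
The function $z\mapsto h$ is continuous, with limit $s$ as $z\downarrow0$ and limit $E[M(0)]$ as $z\uparrow1$.

Apply (\ref{stat}) to $f(\eta)=H(\eta(0))$. By (\ref{H}), deposition contributes $q(1-(1-z)h)$. Evaporation contributes
\[
-pE[z^{M(0)-1};M(0)>0]=-\frac pz\,\big(s-(1-z)h\big).
\]
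Jumps out of the origin contribute $-h$, and jumps into it contribute $h-(1-z)k$. The four terms sum to zero. Multiplying by $z/(1-z)$ and rearranging gives
\begin{equation} \label{identity}
z\,(k+qh)=ph-q+\frac{q-ps}{1-z}.
\end{equation}

\vspace{.05in}
\noindent
\textbf{Step 1: Mass balance.} Multiply (\ref{identity}) by $1-z$ and let $z\uparrow1$. Since $(1-z)h=1-E[z^{M(0)}]\to0$, we find $q-ps=\lim_{z\uparrow1}(1-z)k$. Now $0\leq(1-z)k\leq E[M(0)(1-z^{M(e)})]$, so by dominated convergence
\begin{equation} \label{balance}
ps\leq q,\qquad\mbox{with equality if $E[M(0)]<\infty$.}
\end{equation}

\vspace{.05in}
\noindent
\textbf{Step 2: Finite mean.} Let $0<q\leq(r-1)^2$, which is to say $p\geq q+2\sqrt q$. By (\ref{identity}), (\ref{balance}) and $z<1$,
\begin{equation} \label{ineq}
ph-q<k+qh.
\end{equation}
Lemma \ref{NA} gives $k\leq h^2$. If $h=\sqrt q$ for some $z$, then (\ref{ineq}) gives $p<q+2\sqrt q$, a contradiction. So $h$ never equals $\sqrt q$. As it starts from $s\leq q/p<\sqrt q$ and is continuous, it stays below $\sqrt q$. Letting $z\uparrow1$ gives $E[M(0)]\leq\sqrt q$.

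\vspace{.05in}
\noindent
\textbf{Step 3: Infinite mean.} Let $p>0$ and $q=r(r-1)$, and suppose $E[M(0)]<\infty$, so that $ps=q$. Choose $z=1-1/r$. Then $p/z=r(r+1)$ and $q/z=r^2$, and (\ref{identity}) reads $k=2rh-r^2$. In other words
\[
E[(r-H_0)(r-H_e)]=0.
\]
This is impossible, because $H<1/(1-z)=r$. Hence $E[M(0)]=\infty$.

\vspace{.05in}
To finish, put $q_c(p)=\inf\{q:E[M(0)]=\infty\}$. By the monotonicity in Proposition \ref{basics}(ii), $q_c$ is non-decreasing and separates the two phases. Steps 2 and 3 give (\ref{bounds}) for $p>0$, and (\ref{balance}) gives $q_c(0)=0$. This proves Theorem \ref{t1}. \qed

\subsection{Proof of negative association} \label{s2.3}
Let $f$ and $g$ be as in Lemma \ref{NA}, depending on the disjoint sets $B$ and $C$. For every move $T$,
\begin{equation} \label{sign}
\nu(f\circ T-f)\;\nu(g\circ T-g)\leq0.
\end{equation}
Indeed, if the first factor is positive then $T$ can raise the mass at a site of $B$. By (b) it cannot raise any mass in $C$, so $g\circ T\leq g$. Likewise, if the first factor is negative then $T$ cannot lower any mass in $C$, so $g\circ T\geq g$.

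Explore from $B\cup C$. By Proposition \ref{basics}(iii), $X_n=\nu(f_n)$ and $Y_n=\nu(g_n)$ are bounded martingales in the same filtration, equal to $f(M)$ and $g(M)$ for $n\geq N$. By (a) and (c), $f_n$ and $g_n$ are again non-decreasing and depend on disjoint finite sets. So (\ref{sign}) applies to $f_n$, $g_n$ and $T_{n+1}$, and
\[
E[X_{n+1}Y_{n+1}]-E[X_nY_n]=E[(X_{n+1}-X_n)(Y_{n+1}-Y_n)]\leq0.
\]
By bounded convergence, $\nu(fg)=\lim_nE[X_nY_n]\leq X_0Y_0=\nu(f)\nu(g)$. \qed

\section{Asymptotics} \label{s3}
This section proves Theorem \ref{t2}. Nothing in it is needed for Theorem \ref{t1}.

\subsection{Large $p,q$} \label{s3.1}
Since $p=r^2-1$, the bounds (\ref{bounds}) say that $r-1\leq p-q_c(p)\leq2(r-1)$. This gives (\ref{large}).

\subsection{Small $p,q$: the two point function} \label{s3.2}
For small $p$ the estimate $k\leq h^2$ must be refined. Put $c(x)=E[H_0H_x]$ for $x\neq0$, and $c(0)=0$, so that $k=c(e)$. Write $\Delta c(x)=\frac1{2d}\sum_{y\sim x}c(y)-c(x)$, the sum being over the neighbours of $x$.

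\begin{Lemma} \label{twopoint}
For $x\neq0$ we have $c(x)\leq h^2$ and $-qh\leq\Delta c(x)\leq qh+h^3$.
\end{Lemma}

\begin{proof}
The first bound is Lemma \ref{NA}. For the second, apply (\ref{stat}) to $H(\eta(0))H(\eta(x))$. Group together deposition and evaporation at $0$, the jumps out of $0$, and the jumps into $0$ from sites other than $x$. The other moves touching $\{0,x\}$ are the images of these under the reflection $y\mapsto x-y$. So the two groups contribute equally, and each contributes zero.

In the first group, jumps out of $0$ contribute $-c(x)$. By (\ref{H}), the jump from a neighbour $y\neq x$ contributes $\frac1{2d}\big(c(x-y)-(1-z)E[H_0H_yH_x]\big)$. Two applications of Lemma \ref{NA} give $E[H_0H_yH_x]\leq h^3$, so the total for the jumps lies in $[\Delta c(x)-h^3,\Delta c(x)]$. The contribution of deposition lies in $[0,qh]$. That of evaporation lies in $[-qh,0]$, because $pE[H_x;M(0)>0]\leq psh\leq qh$ by Lemma \ref{NA} and (\ref{balance}).
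\end{proof}

Let $(W_n)$ be a discrete time simple random walk started at $e$, and let $\tau$ be its hitting time of $0$.

\begin{Lemma} \label{criterion}
Let $\sigma\leq\tau$ be a stopping time with finite mean and with $a=P[W_\sigma\neq0]>0$. If $q>0$ and
\begin{equation} \label{crit}
p\geq q(1+E[\sigma])+2\sqrt{aq},
\end{equation}
then $E[M(0)]<\infty$.
\end{Lemma}

\begin{proof}
By Lemma \ref{twopoint}, $c(W_{n\wedge\sigma})+qh\,(n\wedge\sigma)$ is a submartingale, and so $k\leq ah^2+qhE[\sigma]$. Now repeat Step 2. The inequality (\ref{ineq}) holds for all $q>0$, and at $h=\sqrt{q/a}$ it would contradict (\ref{crit}). Since $h$ starts from $s\leq q/p<\sqrt{q/a}$, we get $E[M(0)]\leq\sqrt{q/a}$.
\end{proof}

\subsection{Small $p,q$ in $d=1$} \label{s3.3}
Take $q=\alpha p^{3/2}$ and $n=\lceil p^{-1/2}\rceil$, with $p$ small.

\vspace{.05in}
\noindent
\textbf{Lower bound.} Let $e=1$ and let $\sigma$ be the hitting time of $\{0,n\}$. Then $a=1/n$ and $E[\sigma]=n-1$, so the right side of (\ref{crit}) is asymptotic to $(\alpha+2\sqrt\alpha)p$. For $\alpha=1/6$ we have $\alpha+2\sqrt\alpha<1$, and Lemma \ref{criterion} gives the lower bound in (\ref{small1}).

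\vspace{.05in}
\noindent
\textbf{Upper bound.} As in \cite{CRTZ} we use empty intervals. Let $u(j)=P[M(1)+\cdots+M(j)>0]$, with $u(0)=0$, and apply (\ref{stat}) to the indicator of this event. For $j\geq1$, jumps contribute $u(j+1)-2u(j)+u(j-1)$, deposition at most $qj$, and evaporation at most zero. Hence $u(j)+qj^3/6$ is convex on $\{0,1,\ldots\}$. It vanishes at $0$, so
\[
s=u(1)\leq\frac1n+\frac{qn^2}{6}\sim\Big(1+\frac\alpha6\Big)p^{1/2}.
\]
If $\alpha>6/5$ then $ps<q$ for small $p$, and $E[M(0)]=\infty$ by (\ref{balance}). This completes (\ref{small1}). (The Airy function computation in \cite{CRTZ} gives a better upper constant.)

\subsection{Small $p,q$ in $d\geq3$} \label{s3.4}
Take $q=\alpha p^2$, and note that $P[\tau>n]\downarrow p_d>0$.

\vspace{.05in}
\noindent
\textbf{Lower bound.} If $0<\alpha<1/(4p_d)$, fix $n$ with $4\alpha P[\tau>n]<1$. With $\sigma=\tau\wedge n$, condition (\ref{crit}) holds for small $p$. Thus $\liminf_{p\to 0} q_c(p)p^{-2}\geq1/(4p_d)$.

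\vspace{.05in}
\noindent
\textbf{Upper bound.} We follow the plan of the heuristic argument in \cite[section 3.3]{CRTZ}, which is itself modelled on \cite{BK}. Suppose that $E[M(0)]<\infty$ along a sequence $p\to0$. It suffices to show that $\alpha\leq1/(4p_d)$.

Fix $z$. Since $s=\alpha p$ and $H$ is bounded with $H(0)=0$, both $h$ and $\Var(H_0)$ are $O(p)$. For a box $\Lambda$,
\[
0\leq\frac1{|\Lambda|}\Var\Big(\sum_{x\in\Lambda}H_x\Big)=\Var(H_0)-\sum_{x\neq0}\frac{|\Lambda\cap(\Lambda+x)|}{|\Lambda|}\,\big(h^2-c(x)\big).
\]
The terms in the last sum are non-negative, so letting $\Lambda\uparrow\Z^d$ gives $\sum_{x\neq0}(h^2-c(x))=O(p)$. By Lemma \ref{twopoint}, $\Delta c\leq qh+h^3=O(p^3)$ away from the origin. Using the standard bound $\max_xP[W_n=x]=O(n^{-d/2})$, we obtain
\begin{align*}
k&\geq E[c(W_n);\tau>n]-O(np^3)\\
&=h^2P[\tau>n]-E[h^2-c(W_n);\tau>n]-O(np^3)\\
&\geq p_dh^2-O(pn^{-3/2})-O(np^3).
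\end{align*}
With $n=\lceil p^{-4/5}\rceil$ both errors are $O(p^{11/5})$. Now (\ref{identity}), with $ps=q$, gives
\[
\alpha p^2=q\leq ph-zk\leq ph-zp_dh^2+o(p^2)\leq\frac{p^2}{4zp_d}+o(p^2).
\]
So $\alpha\leq1/(4zp_d)$ for every $z<1$. This proves (\ref{small3}). \qed

\section{Appendix: proof of Proposition \ref{basics}} \label{s4}
\noindent
\textbf{(i)} The set $A_n$ changes only at a jump across one of its boundary edges. Each such edge carries one jump that adds a site and one that removes a site, at equal rates. A non-empty finite set has a boundary edge, so it changes after finitely many steps, and its size then goes up or down by one with equal probability. Simple random walk on $\Z$ hits zero, so $N<\infty$.

This holds almost surely for all finite $A$ and all rational $t$ at once. It then holds for all $t$, since only finitely many moves touch $A$ in a bounded time interval.

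\vspace{.05in}
\noindent
\textbf{(ii)} Start the process from $\eta$ at a time $v<t$, and explore from $A$ at time $t$. No mass in $A_j$ changes during $(t_{j+1},t_j)$. So by (c) the particle rules force
\begin{equation} \label{flow}
M_t=T_1\circ\cdots\circ T_n(\eta)\quad\mbox{on $A$,}
\end{equation}
where $n\leq N$ counts the explored moves that occur after time $v$. Conversely, (\ref{flow}) defines a process obeying the rules. The definition is consistent as $A$ varies, because enlarging $A$ only inserts moves that do not touch the current set of the original exploration.

When $v<t_N$ the masses in (\ref{flow}) depend on neither $v$ nor $\eta$, since $A_N=\emptyset$. Letting $v\to-\infty$ therefore defines a stationary process $(M_t:t\in\R)$, in which $M_t$ is a function of the moves up to time $t$. Its marginal $\nu$ is a stationary law. A process started at time $v$, from any initial condition, agrees on $A$ at time $0$ with this one, with probability tending to one as $v\to-\infty$. This gives convergence and uniqueness, and uniqueness gives the symmetry.

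Raising $q$ inserts extra depositions into the composition (\ref{flow}), and raising $p$ inserts extra evaporations. Neither changes the sets that the exploration visits. By (a), the first can only raise the result and the second can only lower it.

\vspace{.05in}
\noindent
\textbf{(iii)} As in (\ref{flow}), $f(M)=f_n(M_{t_n-})$, and by (c) the function $f_n$ is constant for $n\geq N$. The time $-t_n$ is a stopping time for the Poisson processes read backwards from time $0$. By their strong Markov property, the moves strictly before $t_n$, seen from $t_n$, have their original law and are independent of $T_1,\ldots,T_n$. Hence $M_{t_n-}$ has law $\nu$ and is independent of $T_1,\ldots,T_n$, which gives the formula. \qed

\begin{thebibliography}{99}
\bibitem{arratia} R. Arratia, Limiting point processes for rescalings of coalescing and annihilating random walks on $\Z^d$, \textit{Ann. Probab.} 9 (1981), 909--936.

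\bibitem{BK} J. van den Berg and H. Kesten, Randomly coalescing random walk in dimension $\geq3$, in \textit{In and Out of Equilibrium}, Progr. Probab. 51, Birkh\"auser (2002), 1--45. See also their Asymptotic density in a coalescing random walk model, \textit{Ann. Probab.} 28 (2000), 303--352.

\bibitem{CG} Q. Chen and C. Goldschmidt, Parking on a random rooted plane tree, arXiv:1911.03816.

\bibitem{CRTZ} C. Connaughton, R. Rajesh, R. Tribe and O. Zaboronski, Non-equilibrium phase diagram for a model with coalescence, evaporation and deposition, arXiv:1211.3576 (2012).

\bibitem{GP} C. Goldschmidt and M. Przykucki, Parking on a random tree, arXiv:1610.08786.

\bibitem{GSW} A. Greven, R. Sun and A. Winter, Continuum space limit of the genealogies of interacting Fleming--Viot processes on $\Z$, arXiv:1508.07169, Appendix C.

\bibitem{liggett} T. M. Liggett, \textit{Interacting Particle Systems}, Springer (1985).

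\bibitem{MKB} S. N. Majumdar, S. Krishnamurthy and M. Barma, Phase transition in the Takayasu model with desorption, \textit{Phys. Rev. E} 61 (2000), 6337.

\bibitem{PW} J. G. Propp and D. B. Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics, \textit{Random Structures Algorithms} 9 (1996), 223--252.

\bibitem{R} R. Rajesh, Nonequilibrium phase transitions in models of adsorption and desorption, arXiv:cond-mat/0401193.

\bibitem{reimer} D. Reimer, Proof of the van den Berg--Kesten conjecture, \textit{Combin. Probab. Comput.} 9 (2000), 27--32.

\bibitem{TZ} R. Tribe and O. Zaboronski, $A+A\to A$, $B+A\to A$, arXiv:2407.18212.
\end{thebibliography}

\end{document}
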